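# Relativistic Fields and Einstein's Equations from Stochastic String Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** If spacetime is lower dimensional at short distances, ordinary $(3+1)$-dim physics must be recovered at long distances. Afshordi and Stojkovic argued heuristically that this happens on a network of intersecting strings. We prove that it happens in the dynamics of a model of this kind. On any stationary, ergodic, connected network of Nambu–Goto strings with bounded curvature and speed bounded below that of light, and for all but countably many values of the coupling, a unitary worldsheet theory converges in the infrared to a bulk field equation. The density of strings and the coupling are held fixed. The emergent vierbein is the mean stress tensor of the network, so fields of all spins share one light cone. With lossy intersections, suitably chosen worldsheet couplings reproduce the full nonlinear vacuum Einstein equations. We also show that the emergent speed of a Weyl fermion is at most one third of the microscopic speed of light, which is sharp, and that no Poincaré-invariant string network of finite density exists.

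## I. Introduction

Field theory and general relativity in $3+1$ dimensions work over a very wide range of lengths, but neither has to be fundamental at the short end of that range. In $1+1$ dimensions ultraviolet divergences are mild and gravity has no local degrees of freedom. This motivates the framework of evolving dimensions [1,2], in which space is lower dimensional at high energy. Any such proposal must explain how a higher-dimensional wave equation, with the same light cone for every field, comes out of the lower-dimensional substrate.

Afshordi and Stojkovic [3] suggested a mechanism. A field lives on string worldsheets and interacts through a short-range term $\iint K\,[\phi(\xi_1)-\phi(\xi_2)]^2$. Worldsheets in $3+1$ dimensions meet at isolated events, as in the Brandenberger–Vafa argument [4], and these events knit the strings into a bulk. The authors obtained the action of a $(3+1)$-dim massless scalar and estimated an induced Einstein–Hilbert term.

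Their argument leaves three gaps. It inserts a slowly varying field into the action, without showing that solutions remain slowly varying. It averages over a Lorentz-invariant distribution of intersections, without constructing the ensemble. And it does not show that any worldsheet solution approaches a solution of Einstein's equations.

The closest constructive results use regular structures. Bulk fields have been derived on static string lattices [5] and periodic arrays of coupled wires [6]. Foster and Jacobson [7] obtained the Weyl propagator from a non-unitary rule on a spacetime lattice. A different proposal knits one-dimensional universes together with wormholes [8]. On the negative side, Bombelli, Henson and Sorkin [9] and Hossenfelder [10] argued that locally finite graphs cannot be Poincaré invariant. We know of no earlier convergence theorem for a random network of moving strings.

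The goal of this paper is to supply one. We keep the interaction term of Ref. [3], taken at equal times, and use a first-order kinetic term, which conserves a positive norm even though the strings move. Theorem 1 gives the infrared limit and Theorem 2 extends it to Einstein's equations. Theorems 3 and 4 show that the emergent Lorentz symmetry cannot be that of the target space.

We use the corrector method of stochastic homogenization [11]. The usual source of control in that method is dissipation, which a unitary theory lacks. We replace it with an orthogonality argument in the coupling constant, in the spirit of the Aronszajn–Donoghue theory of rank-one perturbations [12].

## II. Stringy model

### A. The network

We work in Minkowski space with $d\ge2$ spatial dimensions and signature $(+,-,\dots,-)$. A network is a countable collection of infinite Nambu–Goto strings $X^\mu=(t,\mathbf X(t,\sigma))$ in conformal gauge,

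$$
\ddot{\mathbf X}=\mathbf X'',\qquad \dot{\mathbf X}\cdot\mathbf X'=0,\qquad |\dot{\mathbf X}|^2+|\mathbf X'|^2=1. \tag{1}
$$

The integral $\int d\sigma$ includes a sum over strings. A tilde marks a second point of the network at the same time, and two such points interact with strength $K(t,\sigma,\tilde\sigma)\ge0$. We assume:

* **(N1)** $|\dot{\mathbf X}|\le v_0<1$, and the second derivatives of $\mathbf X$ are continuous and uniformly bounded.
* **(N2)** The law of the network is invariant and ergodic under spacetime translations. The mean $\sigma$-length per unit volume, $\rho$, is positive and finite.
* **(N3)** $K$ is symmetric and is a translation-covariant function of the network. It vanishes for $|\mathbf X-\tilde{\mathbf X}|>\ell$, satisfies $\int K\,d\tilde\sigma\le1$, and is positive for two points of one string with $|\sigma-\tilde\sigma|<\ell$.
* **(N4)** Call two strings linked if $K>0$ between them on a set of positive measure. Almost surely, any two strings are joined by a finite chain of links.

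The strings may be curved and correlated, and they need not be isotropic or dense.

Let $z(t,\sigma)$ be the *view* from a worldsheet point: the whole network translated so that this point is at the origin, with the point marked. The distribution of a typical view is the Palm probability [13]. Its average $\langle\cdot\rangle$ is defined by

$$
\mathbb E\int d\sigma\,F\big(\mathbf X(t,\sigma),z(t,\sigma)\big)=\rho\int d^dx\,\langle F(\mathbf x,\cdot)\rangle , \tag{2}
$$

which holds at every $t$. Moving the marked point by $\xi=(\Delta t,\Delta\sigma)$ defines a map $\theta_\xi$ on views. We write $\partial_a$, with $a=t,\sigma$, for the derivatives along these maps.

Appendix A recalls two standard facts. The maps $\theta_\xi$ preserve $\langle\cdot\rangle$. Also, any integrable translation-covariant function of two points obeys

$$
\Big\langle\int d\tilde\sigma\,F(\sigma,\tilde\sigma)\Big\rangle=\Big\langle\int d\tilde\sigma\,F(\tilde\sigma,\sigma)\Big\rangle . \tag{3}
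$$

### B. Worldsheet fields

Let $\epsilon$ be the ratio of microscopic to macroscopic lengths, and let $y^\mu=\epsilon X^\mu$. For a function of $y$ and $z$, the total worldsheet derivative is $d_a=\partial_a+\epsilon X^\mu_a\partial_\mu$, where $X^\mu_a=\partial_aX^\mu$ and $\partial_\mu=\partial/\partial y^\mu$.

Consider a field $\phi(t,\sigma)\in\mathbb C^n$ with action

$$
S=\int dt\,d\sigma\Big[\tfrac i2\big(\phi^\dagger J^ad_a\phi-d_a\phi^\dagger J^a\phi\big)-\epsilon\,\phi^\dagger W(y)\phi\Big]-\frac\lambda2\int dt\,d\sigma\,d\tilde\sigma\,K\,|\phi-\tilde\phi|^2 . \tag{4}
$$

Here $\lambda$ is real and $W$ is bounded, continuous and Hermitian. The Hermitian matrices $J^a(y,z)$ are bounded, have bounded continuous first derivatives in $y$ and along $\theta_\xi$, and satisfy

$$
J^t\ge m_0>0,\qquad \partial_aJ^a=0. \tag{5}
$$

The main example is the bulk operator $\Gamma_\mu\partial^\mu$ pulled back to the worldsheet:

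$$
J^t=\Gamma_\mu\dot X^\mu,\qquad J^\sigma=-\Gamma_\mu X'^\mu . \tag{6}
$$

We take $\Gamma_0=1$ and Hermitian $\Gamma_j$ with $\|V^j\Gamma_j\|\le|\mathbf V|$. Then (5) follows from (N1) and the string equation (1). For Pauli matrices $\Gamma_j=\tau_j$, this is the usual induced Weyl kinetic term.

The equation of motion is

$$
\mathcal D\phi\equiv i\big(J^ad_a+\tfrac12d_aJ^a\big)\phi-\lambda L\phi=\epsilon N(y,\phi),\qquad L\phi\equiv\int d\tilde\sigma\,K\,(\phi-\tilde\phi), \tag{7}
$$

with $N=W\phi$. To include local interactions, we allow any continuous $N$ that is uniformly Lipschitz in $\phi$ and vanishes at $\phi=0$.

By (N3), $L$ is symmetric and $0\le L\le2$. Thus (7) is a symmetric hyperbolic system on each string with a Lipschitz perturbation, and it is well posed in $L^2$ [14]. For any field,

$$
\frac d{dt}\int d\sigma\,\phi^\dagger J^t\phi=2\,\mathrm{Im}\int d\sigma\,\phi^\dagger\mathcal D\phi . \tag{8}
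$$

The evolution generated by (4) is therefore unitary. Over times $t\ll1/|\lambda|$ it differs from that of uncoupled strings by $O(|\lambda|t)$ in operator norm, so the short-time physics is $(1+1)$-dimensional.

### C. An example: the Poisson gas

Take an isotropic Poisson process of lines at $t=0$. Orient each line at random, and let it move with a fixed speed $v<1$ in an independent, uniformly random normal direction. Choose a continuous even function $k$ that is positive for $|\mathbf x|<\ell$ and zero elsewhere, and set

$$
K=\frac{k(\mathbf X-\tilde{\mathbf X})}{m(\mathbf X)+m(\tilde{\mathbf X})},\qquad m(\mathbf x)=\int d\sigma\,k(\mathbf x-\mathbf X). \tag{9}
$$

Conditions (N1) and (N3) are immediate. The ensemble is stationary. It is also mixing in space, because the mean number of worldsheets meeting two bounded regions tends to zero as the regions separate. This gives (N2).

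Broman and Tykesson [15] proved that, for $d\ge3$, any two cylinders of a fixed radius around isotropic Poisson lines are almost surely joined through at most $d-2$ others. Taking radius $\ell/3$ gives (N4) at every density. For $d=2$, any two of the lines meet.

## III. Emergence of locality: the $(1+1)$ to $(3+1)$-dim transition

### A. The infrared limit

We measure worldsheet fields with the norm

$$
\|\phi\|_t^2=\frac{\epsilon^d}{\rho}\,\mathbb E\int d\sigma\,|\phi(t,\sigma)|^2 .
$$

By (2), a function $F(y,z)$ has $\|F\|_t^2=\int d^dy\,\langle|F|^2\rangle$ at $y^0=\epsilon t$. For a bulk field $\Psi(y)$ this is the ordinary $L^2$ norm.

Call $\Psi$ *regular* on $[0,Y]\times\mathbb R^d$ if it is $C^2$ and its derivatives of orders $0,1,2$ are bounded by $h(y)=C(1+|\mathbf y|)^{-s}$ for some $s>d/2$.

**Theorem 1.** *Assume (N1)–(N4). There is a countable set of couplings, depending only on the ensemble, $K$ and $J^a$, outside of which the following holds. Let $\Psi$ be a regular solution of*

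$$
i\big(B^\mu\partial_\mu+\tfrac12\partial_\mu B^\mu\big)\Psi=N(y,\Psi),\qquad B^\mu(y)=\langle J^aX^\mu_a\rangle . \tag{10}
$$

*Let $\phi$ solve (7) with $\phi=\Psi(y)$ at $t=0$. Then*

$$
\lim_{\epsilon\to0}\ \sup_{0\le t\le Y/\epsilon}\|\phi-\Psi(y)\|_t=0 .
$$

The convergence is in norm, so no finite fraction of the wave is lost to microscopic fluctuations.

The proof takes place in the separable Hilbert space $\mathcal H$ of functions $F(y,z)$ with $\|F\|_{\mathcal H}^2=\int d^{d+1}y\,\langle|F|^2\rangle$. We use the following objects.

* $\mathcal N\subset\mathcal H$ is the subspace of functions of $y$ alone.
* $\mathcal C$ consists of finite sums $f(y)F(z)$. Here $f$ is smooth with compact support, and $F$ is a bounded function smoothed along $\theta_\xi$ with a compactly supported smooth kernel.
* $\mathcal L$ is $L$ acting on the view at fixed $y$, so that $\mathcal LF=\int d\tilde\sigma\,K\,[F(y,z)-F(y,\tilde z)]$.
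* $H_0=iJ^a\partial_a$ and $H_\lambda=H_0-\lambda\mathcal L$.

**Lemma 1.** *We have $0\le\mathcal L\le2$. The operator $H_0$ is essentially self-adjoint on $\mathcal C$, and $\ker H_0\cap\ker\mathcal L=\mathcal N$.*

This is proved in Appendix A. Since $H_\lambda$ is indefinite, it could have additional zero modes, in which the kinetic and interaction terms cancel. Such modes could mix with the bulk field. The next lemma excludes them.

**Lemma 2.** *For all but countably many real $\lambda$, $\ker H_\lambda=\mathcal N$.*

*Proof.* Suppose $H_\lambda F=0$ and $H_{\lambda'}F'=0$ with $\lambda\ne\lambda'$. Self-adjointness gives

$$
0=(H_{\lambda'}F',F)-(F',H_\lambda F)=(\lambda-\lambda')\,(\mathcal L^{1/2}F',\mathcal L^{1/2}F).
$$

So the subspaces $\mathcal L^{1/2}\ker H_\lambda$ are mutually orthogonal. In a separable space only countably many of them can be nonzero. For every other $\lambda$, a zero mode has $\mathcal LF=0$, hence $H_0F=0$, and Lemma 1 applies. ∎

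*Proof of Theorem 1.* Fix $\lambda$ as in Lemma 2. Taylor's theorem and (N3) give

$$
L\Psi=\epsilon\,b^j\partial_j\Psi+O(\epsilon^2h),\qquad \mathbf b(z)=\int d\tilde\sigma\,K\,(\mathbf X-\tilde{\mathbf X}). \tag{11}
$$

The integrand of $\mathbf b$ is antisymmetric, so $\langle\mathbf b\rangle=0$ by (3). Using (5), we find $\mathcal D\Psi-\epsilon N(y,\Psi)=\epsilon R+O(\epsilon^2h)$, where

$$
R=iJ^aX^\mu_a\partial_\mu\Psi+\tfrac i2X^\mu_a(\partial_\mu J^a)\Psi-N(y,\Psi)-\lambda b^j\partial_j\Psi .
$$

Equation (10) says precisely that $\langle R\rangle=0$ at every $y$. Extending $R$ by zero outside $0\le y^0\le Y$, we have $R\in\mathcal N^\perp$.

The range of a self-adjoint operator is dense in the orthogonal complement of its kernel. By Lemmas 1 and 2, for each $\delta>0$ there is therefore a $\chi\in\mathcal C$ with

$$
\|R+H_\lambda\chi\|_{\mathcal H}<\delta .
$$

For a single term $f(y)F(z)$ of $\chi$,

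$$
L(fF)=f\,\mathcal LF+\int d\tilde\sigma\,K\,(f-\tilde f)\tilde F .
$$

The last term is $O(\epsilon)$, with bounded support in $y$. Hence $\mathcal D\chi=H_\lambda\chi+O_\delta(\epsilon)$ in norm, where the subscript allows dependence on $\chi$.

Put $e=\phi-\Psi-\epsilon\chi$. The Lipschitz bound on $N$ gives

$$
\|\mathcal De\|_t\le C\epsilon\|e\|_t+\epsilon\|R+H_\lambda\chi\|_t+C_\delta\epsilon^2 ,
$$

with $C$ independent of $\epsilon$ and $\delta$. Initially $\|e\|_0\le C_\delta\epsilon$. By Cauchy–Schwarz,

$$
\epsilon\int_0^{Y/\epsilon}\|R+H_\lambda\chi\|_t\,dt\le\sqrt Y\,\delta .
$$

The identity (8) and Grönwall's inequality now yield

$$
\sup_{t\le Y/\epsilon}\|e\|_t\le Ce^{CY}\big(\sqrt Y\,\delta+C_\delta\epsilon\big).
$$

Let $\epsilon\to0$, and then $\delta\to0$. ∎

### B. The emergent metric

For the kinetic term (6), the coefficients in (10) are

$$
B^\nu=\Gamma_\mu T^{\mu\nu},\qquad T^{\mu\nu}=\big\langle\dot X^\mu\dot X^\nu-X'^\mu X'^\nu\big\rangle . \tag{12}
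$$

This $T^{\mu\nu}$ is the mean Nambu–Goto stress tensor divided by the energy density. Suppose it is invertible, and define coordinates $\bar y$ by $y^\nu=\bar y_\mu T^{\mu\nu}$. Then $B^\nu\partial_\nu=\Gamma_\mu\,\partial/\partial\bar y_\mu$, which is the original bulk operator. The stress tensor is thus the emergent vierbein, and the emergent inverse metric is

$$
G^{\mu\nu}=\eta_{\alpha\beta}\,T^{\alpha\mu}T^{\beta\nu}. \tag{13}
$$

It does not depend on $\lambda$, on $K$, or on the matrices $\Gamma_\mu$.

In $d=3$, take $\Gamma_j=S_j/s$, with $S_j$ the spin-$s$ matrices. The cases $s=\tfrac12,1,2$ give the evolution equations of a Weyl fermion, the Maxwell field $\mathbf E+i\mathbf B$, and the linearized Weyl tensor. The massless scalar $\varphi$ of Ref. [3] follows from $\Psi=(\dot\varphi,\nabla\varphi)$ and $(\Gamma_j)_{\alpha\beta}=\delta_{\alpha0}\delta_{\beta j}+\delta_{\alpha j}\delta_{\beta0}$.

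Every regular solution of these relativistic theories in the metric (13) is therefore an infrared limit of the worldsheet dynamics. The fields share one light cone, even when the network is anisotropic and their couplings differ. Slowly varying $\Gamma_\mu(y)$ obeying (5) give curved vierbeins, and $W$ supplies masses and background connections.

For an isotropic network in $d=3$, we have $T^{\mu\nu}=\mathrm{diag}(1,w,w,w)$ with the familiar equation of state of a string gas. The emergent speed of light is

$$
c=|w|,\qquad w=\tfrac13\big(2\langle|\dot{\mathbf X}|^2\rangle-1\big). \tag{14}
$$

### C. Einstein's equations

For gravity the kinetic matrices must depend on the dynamical fields, and Lemma 2 is not uniform enough to control this. We therefore make the intersections lossy, by replacing $\lambda$ with $-i\gamma$ for some $\gamma>0$. The construction is a network version of the relaxation approximations of Ref. [16].

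Let $\partial_\pm=\partial_t\pm\partial_\sigma$, $d_+=d_t+d_\sigma$, and $p_\pm^\mu=\partial_\pm X^\mu$. By (1), the $\mathbf p_\pm$ are unit vectors and $\partial_+p_-=0$. Consider real multiplets $q$ and $\phi$ obeying

$$
d_+q=\epsilon\,p_+^\mu U_\mu(q,\phi),\qquad M(q,\mathbf p_-)\,d_+\phi=-\gamma L\phi+\epsilon N(q,\phi). \tag{15}
$$

The matrix $M\ge m_0>0$ is symmetric. The functions $M$, $U_\mu$ and $N$ are bounded and Lipschitz, and $U_\mu$ and $N$ vanish at $\phi=0$. Along the null lines of constant $\sigma-t$, these are ordinary differential equations. Picard iteration gives a unique global solution for bounded, square-integrable initial $\phi$.

**Theorem 2.** *Assume (N1)–(N4), and let $\gamma>0$ be arbitrary. Let $(Q,\Psi)$, with $\Psi$ regular, solve*

$$
\partial_\mu Q=U_\mu(Q,\Psi),\qquad B^\mu(Q)\,\partial_\mu\Psi=N(Q,\Psi),\qquad B^\mu(Q)=\langle M(Q,\mathbf p_-)\,p_+^\mu\rangle . \tag{16}
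$$

*If $(q,\phi)=(Q,\Psi)$ at $t=0$, then $\|q-Q\|_t+\|\phi-\Psi\|_t\to0$ as $\epsilon\to0$, uniformly for $0\le t\le Y/\epsilon$.*

*Proof.* Set $r=q-Q$ and $e=\phi-\Psi$, and let $(\cdot,\cdot)$ be the inner product of $\|\cdot\|_t$. From (11), (15) and (16), we have $|d_+r|\le C\epsilon(|r|+|e|)$ and

$$
M(q,\mathbf p_-)\,d_+e=-\gamma Le-\epsilon R+O\big(\epsilon|r|+\epsilon|e|+\epsilon^2h\big), \tag{17}
$$

where now

$$
R=M(Q,\mathbf p_-)\,p_+^\mu\partial_\mu\Psi-N(Q,\Psi)+\gamma b^j\partial_j\Psi,\qquad\langle R\rangle=0 .
$$

Since $\partial_+p_-=0$ and $U_\mu$ is bounded, $|d_+M|\le C\epsilon$. Thus $\mathcal E=(e,Me)+\|r\|_t^2$ satisfies

$$
\dot{\mathcal E}\le-2\gamma(e,Le)-2\epsilon(e,R)+C\epsilon\,\mathcal E+C\epsilon^3 . \tag{18}
$$

Apply Lemma 1 with $J^t=J^\sigma=1$. It shows that $\partial_+\mathcal C+\mathcal L\mathcal C$ is dense in $\mathcal N^\perp$. We may therefore write

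$$
R=\partial_+\chi_1+\mathcal L\chi_2+R_\delta,\qquad\chi_1,\chi_2\in\mathcal C,\qquad\|R_\delta\|_{\mathcal H}<\delta .
$$

On the worldsheet, $\partial_+\chi_1=d_+\chi_1+O_\delta(\epsilon)$ and $\mathcal L\chi_2=L\chi_2+O_\delta(\epsilon)$. Hence

$$
(e,R)=\frac d{dt}(e,\chi_1)-(d_+e,\chi_1)+(Le,\chi_2)+(e,R_\delta)+O_\delta(\epsilon\|e\|_t).
$$

Equation (17) gives $\|d_+e\|_t\le C\|Le\|_t+C\epsilon(1+\sqrt{\mathcal E})$. Also $\|Le\|_t^2\le2(e,Le)$. Together these imply

$$
2\epsilon|(d_+e,\chi_1)|+2\epsilon|(Le,\chi_2)|\le\gamma(e,Le)+C_\delta\epsilon^2(1+\mathcal E).
$$

The first term on the right is absorbed by the loss term in (18), leaving

$$
\frac d{dt}\big[\mathcal E+2\epsilon(e,\chi_1)\big]\le(C\epsilon+C_\delta\epsilon^2)\,\mathcal E+C_\delta\epsilon^2+\epsilon\|R_\delta\|_t^2 .
$$

Here $C$ is independent of $\delta$. The last term integrates to at most $\delta^2$. Moreover $2\epsilon|(e,\chi_1)|\le\tfrac12\mathcal E+C_\delta\epsilon^2$, and $e=r=0$ initially. Grönwall's inequality gives

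$$
\limsup_{\epsilon\to0}\ \sup_{t\le Y/\epsilon}\mathcal E\le2\delta^2e^{2CY}.
$$

Since $\delta$ is arbitrary, the theorem follows. ∎

**Corollary.** *Let $d=3$ and let the network be isotropic with $w\ne0$. Fix a compact set of values of $(g_{\alpha\beta},\partial g_{\alpha\beta})$ on which $g^{00}>0$ and $-g^{ij}$ is positive definite. There is one worldsheet theory (15) with the following property. Every vacuum metric on a slab in harmonic coordinates, with values in that set and with $\partial g$ regular, is the infrared limit of $q$, after a constant rescaling of time.*

*Proof.* In harmonic coordinates $x^\mu$, the vacuum equations read $g^{\mu\nu}\partial_\mu\partial_\nu g_{\alpha\beta}=F_{\alpha\beta}(g,\partial g)$, with $F$ quadratic in $\partial g$. Following Fischer and Marsden [17], set $Q=g_{\alpha\beta}$ and $\Psi_\mu=\partial Q/\partial x^\mu$. Then

$$
g^{00}\partial_0\Psi_0+2g^{0j}\partial_j\Psi_0+g^{ij}\partial_j\Psi_i=F,\qquad-g^{ij}\partial_0\Psi_j+g^{ij}\partial_j\Psi_0=0 .
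$$

This has the form $A^\mu(Q)\,\partial\Psi/\partial x^\mu=(F,0)$, with symmetric $A^\mu$ and $A^0>0$. Put $y^0=x^0/\beta$ and $y^j=x^j$, and choose

$$
M=A^0+\frac\beta w\,p_-^jA^j,\qquad N=\beta\,(F,0),\qquad U_0=\beta\Psi_0,\qquad U_j=\Psi_j .
$$

For small $\beta>0$, the matrix $M$ is uniformly positive on the compact set. Outside a neighborhood of that set, cut off $N$ and $U_\mu$ and interpolate $M$ to the identity.

Isotropy gives $\langle\mathbf p_\pm\rangle=0$ and $\langle p_-^jp_+^k\rangle=w\,\delta^{jk}$. So $B^0=A^0$ and $B^j=\beta A^j$, and (16) is the Einstein system above. ∎

Regularity allows the falloff $\partial g\sim|\mathbf x|^{-2}$ of an isolated mass, and no weak-field expansion is made. However, the Einstein nonlinearity enters through our choice of $M$ and $N$. The corollary shows that a $(1+1)$-dim theory can carry general relativity to the infrared. It does not show that general relativity is induced generically.

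## IV. Phenomenology

### A. The speed of light

Equation (14) gives $c\le1/3$. For fermions this bound is not special to the kinetic term (6).

Consider any two-component field in $d=3$, with $J^a$ independent of $y$. A constant change of basis sets $B^0=1$, and then $B^j=u^j+c^{jk}\tau_k$. The singular values $c_1,c_2,c_3$ of $c^{jk}$ are the principal speeds of the emergent cone. Propagation along the strings is causal when $-J^t\le J^\sigma\le J^t$, as it is for (6).

**Theorem 3.** *If propagation along the strings is causal, then $c_1+c_2+c_3\le1$. In particular, an isotropic cone has $c\le1/3$. The static Poisson gas with the Weyl kinetic term attains this value.*

*Proof.* The matrices $M_\pm=\tfrac12(J^t\pm J^\sigma)$ are non-negative. They satisfy $\langle M_++M_-\rangle=1$ and $B^j=\sum_\pm\langle M_\pm p_\pm^j\rangle$. Choose an orthogonal matrix $O$ with $O^{jk}c^{jk}=c_1+c_2+c_3$. The matrices $p_\pm^jO^{jk}\tau_k$ have eigenvalues $\pm1$, so

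$$
2(c_1+c_2+c_3)=\mathrm{tr}\big(O^{jk}\tau_kB^j\big)=\sum_\pm\big\langle\mathrm{tr}\big(p_\pm^jO^{jk}\tau_kM_\pm\big)\big\rangle\le\mathrm{tr}\,1=2 .
$$

Equality for static isotropic strings follows from (14). ∎

The same factor of three is the step speed in the lattice rule of Ref. [7]. Here it constrains every network and kinetic term covered by Theorem 1. In an isotropic model with fermions, the null lines of the strings move at least three times faster than emergent light.

### B. The preferred frame

One might hope to hide the rest frame of the network by making its law Lorentz invariant, as in the averaging of Ref. [3]. This is impossible, however rough or correlated the strings are.

**Theorem 4.** *Let $\mathcal S$ be a random closed subset of Minkowski space, $d\ge2$, whose law is invariant under the proper orthochronous Poincaré group. Almost surely, $\mathcal S$ is either the whole spacetime or totally disconnected.*

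The proof is in Appendix B. Unlike the arguments of Refs. [9,10], it assumes no graph structure or local finiteness. Applied to the closure of a network, it shows that any Poincaré-invariant ensemble of strings is dense in spacetime. A network of finite density can therefore be Lorentz invariant only in the infrared, as in (13).

### C. The number of dimensions

The Poisson gas also shows when the Brandenberger–Vafa argument applies. Take $0<v<1$, and set the kernel (9) to zero between different strings unless their worldsheets actually intersect nearby.

For $d=2,3$, the tangent planes of two strings almost surely span spacetime. Every pair then intersects, (N4) holds, and Theorem 1 applies. For $d\ge4$, no pair intersects and each string evolves alone. So three is the largest spatial dimension in which exact intersections build a bulk.

With the unmodified kernel (9), however, Theorem 1 applies in every $d$, for any range $\ell>0$ and any density. A finite interaction range removes the upper limit on the dimension.

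## V. Conclusions

We have proved that fields on a random network of moving strings obey bulk field equations in the infrared, at fixed density and coupling. In the unitary theory this holds for all but countably many couplings, and the stress tensor of the strings supplies a common light cone for all spins. With lossy intersections, the construction reaches the nonlinear vacuum Einstein equations. The emergent symmetry necessarily differs from that of the target space: the ensemble cannot be Lorentz invariant, and an isotropic fermion cone has speed at most $1/3$.

Several questions remain open. Our theorems give no rate of convergence, so they cannot yet be compared with time-of-flight bounds on dispersion. They concern field equations on a prescribed network, without back-reaction or loop corrections. In particular, we have not derived the relation between the Planck mass and the string scale proposed in Ref. [3]. A unitary version of Theorem 2 would be a natural next step.

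## Appendix A: Averages over the network

Take $f\ge0$ with $\int f\,d^dx=1$. Evaluate

$$
\mathbb E\int d\sigma\,f(\mathbf X(t,\sigma))\,F\big(z(t+\Delta t,\sigma+\Delta\sigma)\big)
$$

by (2), first at the original point and then at the shifted point. In the second evaluation, $f$ is translated by a vector determined by the view, which leaves its integral unchanged. This gives $\langle F\circ\theta_\xi\rangle=\langle F\rangle$. Evaluating $\mathbb E\iint d\sigma\,d\tilde\sigma\,f(\mathbf X)F(\sigma,\tilde\sigma)$ at $\sigma$ and at $\tilde\sigma$ in the same way gives (3).

*Proof of Lemma 1.* By (3), $\mathcal L$ is symmetric and

$$
(F,\mathcal LF)=\frac12\int d^{d+1}y\,\Big\langle\int d\tilde\sigma\,K\,|F(y,z)-F(y,\tilde z)|^2\Big\rangle . \tag{A1}
$$

Together with (N3), this gives $0\le\mathcal L\le2$.

The operator $H_0$ is symmetric on $\mathcal C$, because $\theta_\xi$ preserves averages and $\partial_aJ^a=0$. For self-adjointness we use Friedrichs' mollifier argument [14]. Let $S_\kappa F=\int d^2\xi\,\zeta_\kappa(\xi)\,F\circ\theta_\xi$, where $\zeta_\kappa$ is an even smooth mollifier of width $\kappa$. Integration by parts gives, on $\mathcal C$,

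$$
C_\kappa F\equiv[H_0,S_\kappa]F=-i\int d^2\xi\,\partial_a\zeta_\kappa(\xi)\,\big(J^a-J^a\circ\theta_\xi\big)\,F\circ\theta_\xi .
$$

Since $|J^a-J^a\circ\theta_\xi|\le C|\xi|$, the operators $C_\kappa$ are uniformly bounded. They tend to zero on the dense set $\mathcal C$, and hence strongly on $\mathcal H$.

Let $F$ be in the domain of $H_0^*$. Then $S_\kappa F$ has square-integrable derivatives and lies in the domain of the closure of $H_0$. By duality,

$$
H_0S_\kappa F=S_\kappa H_0^*F+C_\kappa F\longrightarrow H_0^*F .
$$

So $H_0^*$ equals the closure of $H_0$.

Finally, suppose $\mathcal LF=0$ and $H_0F=0$. By (A1), $F$ takes equal values at almost every pair of points with $K>0$. The last condition in (N3) then makes $F$ invariant under shifts of $\sigma$. Therefore

$$
iJ^t\partial_tS_\kappa F=H_0S_\kappa F\to0 .
$$

Since $J^t\ge m_0$ and $\partial_t$ is a closed operator, $\partial_tF=0$.

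For almost every $y$, the function $F$ is thus constant on each worldsheet and equal on linked worldsheets. By (N4) it is constant on the whole network. This constant is a translation-invariant random variable, so by ergodicity it depends only on $y$. Hence $F\in\mathcal N$. The reverse inclusion is immediate. ∎

## Appendix B: Poincaré-invariant random sets

*Proof of Theorem 4.* Use null coordinates $x^\pm=t\pm x^1$. Let $A_{r,R}$ be the event that $\mathcal S$ misses the compact set

$$
\{x^-=0,\ |x^+|\le R,\ |x_\perp|\le r\}.
$$

Boost invariance makes its probability independent of $R>0$. These events are nested in $R$, so they coincide almost surely. Thus $A_{r,r}$ agrees almost surely with the event $A_r$ that $\mathcal S$ misses the infinite strip $\{x^-=0,\ |x_\perp|\le r\}$. Since $\mathcal S$ is closed,

$$
Z\equiv\{0\notin\mathcal S\}=\bigcup_{j\ge1}A_{1/j}\quad\text{almost surely.} \tag{B1}
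$$

The indicator $f$ of $A_r$ is invariant under translations along the null vector $n=\partial/\partial x^+$. We show that it is invariant under all translations, which is an instance of the Mautner phenomenon [18].

The Poincaré group acts on square-integrable random variables by a strongly continuous unitary representation $V$. Let $\Pi$ be the spectral measure of the translations, and let $n^\perp=\{k:k\cdot n=0\}$. Then $f=\Pi(n^\perp)f$. For a spatial rotation $O$, the vector $V_Of$ lies in the range of $\Pi((On)^\perp)$. Hence

$$
\|f-\Pi((On)^\perp)f\|\le\|f-V_Of\|\to0\quad\text{as }O\to1 .
$$

For each $k\ne0$, the rotations with $k\cdot On=0$ have Haar measure zero. By Fubini's theorem, $\Pi((On)^\perp)f=\Pi(\{0\})f$ for almost every $O$. Letting $O\to1$ through such rotations gives $f=\Pi(\{0\})f$, as claimed.

By (B1), the event $Z$ is also invariant under each translation, up to a null set. Outside $Z$, the set $\mathcal S$ therefore almost surely contains every rational point. Being closed, it is the whole spacetime.

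On $A_r$, the set $\mathcal S$ almost surely misses every rational translate of the strip. It therefore misses every hyperplane on which $x^-$ takes a rational value. So on $Z$, the coordinate $x^-$ is constant on each connected subset of $\mathcal S$. Repeating the argument for $d+1$ linearly independent null coordinates shows that each nonempty connected subset is a point. ∎
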